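# A short proof that homomorphism closures of guarded-negation sentences are fixed-point definable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky, Feller, Knäuer and Rudolph proved that the homomorphism closure of a guarded-negation sentence is projectively definable in the guarded fragment and definable in least fixed-point logic. In particular, it is decidable in polynomial time. We give a direct proof consisting of one formula, one construction and two short inductions. Equality, constants and infinite structures are allowed. We also prove their companion results for the triguarded fragment, the Gödel class and two-variable logic.

## 1. The theorem and its background

Signatures are finite and consist of relation symbols and constants. Structures are nonempty and may be infinite. For a $\tau$-sentence $\Phi$, let $\mathrm{Hom}(\Phi)$ be the class of $\tau$-structures that receive a homomorphism from a model of $\Phi$. A sentence over a larger signature *captures* $\mathrm{Hom}(\Phi)$ if the $\tau$-reducts of its models are exactly the members of $\mathrm{Hom}(\Phi)$.

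An atom $\alpha$ *guards* $\psi$ if it contains all free variables of $\psi$. We read $\forall$ as $\neg\exists\neg$ and consider the following fragments.

- The guarded fragment GF allows quantification only in the form $\exists\bar y(\alpha\wedge\psi)$, with $\alpha$ guarding $\psi$.
- The guarded-negation fragment GNF allows negation only in the form $\alpha\wedge\neg\psi$, with $\alpha$ guarding $\psi$.
- The triguarded fragment TGF is like GF, but needs no guard if $\psi$ has at most two free variables.
- The Gödel class consists of the prenex sentences with prefix $\exists^*\forall\forall\exists^*$.
- $\mathrm{FO}^2$ uses only two variables.

In GF and GNF no guard is needed if $\psi$ has at most one free variable. Equality is allowed in GF, GNF and $\mathrm{FO}^2$, but not in TGF or the Gödel class.

**Theorem** (Bodirsky, Feller, Knäuer and Rudolph [1, Section VI]).

**(a)** *If $\Phi$ is in GF or GNF, then $\mathrm{Hom}(\Phi)$ is captured by a GF sentence and defined by a sentence of least fixed-point logic. Membership of finite structures in $\mathrm{Hom}(\Phi)$ is in P, and is P-complete for some such $\Phi$.*

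**(b)** *If $\Phi$ is in TGF or the Gödel class, then $\mathrm{Hom}(\Phi)$ is captured by a TGF sentence.*

**(c)** *If $\Phi$ is in $\mathrm{FO}^2$, then $\mathrm{Hom}(\Phi)$ is captured by an $\mathrm{FO}^2$ sentence.*

The fixed-point statement in (a) is the headline result of [1]. The three capturing statements form the "homcapturing" theorem on which it rests.

**The previous proof.** The only earlier proof I know is the one in [1]. For (a), it first translates GNF into GF with a negated union of conjunctive queries [2]. It then removes the queries by treeification [3] and passes to a Scott-style normal form. Finally, it axiomatises each possible set of realised atomic types and reconstructs a model through about a dozen lemmas.

**What is new.** We use *first-order types of bounded quantifier rank, realised in actual models of $\Phi$*. These types already record the effect of existentially quantifying a conjunction. Consequently one elimination argument (Lemma 1) replaces the translation to GF, the treeification and the bookkeeping for overlapping types. Part (a) needs no Scott normal form, no case distinction over sets of types, and no prior theorem about guarded logics.

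Part (b) needs one more kind of step in the same construction. Part (c) follows from a bounded-fibre lemma, which also repairs a gap in the printed proof of that case.

**Borrowed ideas.** Pushing type predicates forward along the homomorphism, and reading their axioms as a fixed point, come from [1]. Building models step by step from types is standard [4], as is joining pairs for TGF [1, 5]. Lemma 1 adapts the variable elimination used for acyclic queries [6]. Section 4 uses the kings and the cyclic choice of witnesses of [7]; see also [8].

## 2. Guarded negation

Call a formula *covered* if it is an atom, has at most one free variable, or has the form $\alpha\wedge\psi$ with $\alpha$ guarding $\psi$. We may assume that $\Phi$ is built from atoms by Boolean connectives and quantifications of the form

$$\exists\bar y\,(\psi_1\wedge\dots\wedge\psi_m),\qquad\text{each }\psi_j\text{ covered.}\tag{$*$}$$

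GF sentences already have this form. For a GNF sentence, treat the guarded negations as atoms, distribute $\wedge$ and $\exists$ over $\vee$, and pull $\exists$ out of conjunctions. Then do the same inside each negation.

Let $k\ge2$ be at least the quantifier rank of $\Phi$. For every subformula, the number of free variables plus the rank is then at most $k$.

### The sentence

Fix variables $\bar x=(x_1,\dots,x_k)$. A *term* is one of these variables or a constant.

A *chart* is a pair $(M,\bar a)$ with $M\models\Phi$ and $\bar a\in M^k$. It gives each term a value, and the set of these values is its *bag*. Its *type* is the set of all first-order formulas $\varphi(\bar x)$ of rank at most $2k$ that it satisfies. Up to equivalence there are finitely many such formulas, so there are finitely many types.

For $\bar y\subseteq\bar x$, write $t\sim_{\bar y}t'$ if the types $t$ and $t'$ agree on all formulas in which no variable of $\bar y$ is free. Take a new $k$-ary predicate $X_t$ for each type $t$, and put

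$$\theta_t(\bar x)\;=\;\bigwedge_{\alpha\in t\text{ an atom}}\alpha\;\;\wedge\;\bigwedge_{(\exists\bar y\,\varphi)\in t}\;\;\bigvee_{t'\sim_{\bar y}t,\ \varphi\in t'}\exists\bar y\,X_{t'}(\bar x),$$

$$\Psi\;=\;\bigvee_t\exists\bar x\,X_t(\bar x)\;\;\wedge\;\;\bigwedge_t\forall\bar x\,\bigl(X_t(\bar x)\to\theta_t(\bar x)\bigr).$$

Here $\bar y\subseteq\bar x$, and atoms include equalities. Each $\theta_t$ has only finitely many distinct conjuncts, so $\Psi$ is a GF sentence. We show that it captures $\mathrm{Hom}(\Phi)$.

### From a homomorphism to a model of $\Psi$

Let $M\models\Phi$ and let $h:M\to B$ be a homomorphism. Expand $B$ by

$$X_t=\{h(\bar a):(M,\bar a)\text{ has type }t\}.$$

Some $X_t$ is nonempty. If $(M,\bar a)$ has type $t$, then $h(\bar a)$ satisfies the atoms of $t$. If $\exists\bar y\,\varphi\in t$, change $\bar a$ at the coordinates $\bar y$ to a tuple $\bar a'$ satisfying $\varphi$. Its type $t'$ and the tuple $h(\bar a')$ witness the corresponding conjunct of $\theta_t$. Thus $\Psi$ holds.

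### From a model of $\Psi$ to a homomorphism

Let $(B,(X_t)_t)\models\Psi$. Suppose that a chart has type $t$ and that $\bar b\in X_t$. Send the value of each term in the chart to its value in $(B,\bar b)$. Since $\bar b$ satisfies the atoms of $t$, including the equalities, this is a well-defined homomorphism from the substructure induced on the bag to $B$. Call it *the map given by $\bar b$*.

We construct charts $(M_n,\bar a_n)$ for $n\in\mathbb N$, with types $t_n$ and bags $D_n$. We also construct a map $h$ whose restriction to each $D_n$ is given by a tuple in $X_{t_n}$. Start with any $\bar b$ in any nonempty $X_t$ and any chart of type $t$.

A *request* consists of an already constructed chart $p$ and a formula $\exists\bar y\,\varphi\in t_p$ with $\bar y\subseteq\bar x$. At stage $n>0$ we serve one request, as follows.

1. Since $\theta_{t_p}$ holds at $h(\bar a_p)$, there are a type $t'\sim_{\bar y}t_p$ containing $\varphi$ and a tuple $\bar b\in X_{t'}$ that agrees with $h(\bar a_p)$ outside $\bar y$.
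2. Take a chart $(M_n,\bar a_n)$ of type $t'$. The types $t'$ and $t_p$ contain the same equalities between terms outside $\bar y$. We can therefore rename the elements of $M_n$ so that these terms have the same values as in chart $p$, while all other elements of $D_n$ lie in no earlier bag. Call the former elements *old* and the latter *new*.
3. Extend $h$ by the map given by $\bar b$. This agrees with $h$ on the old elements.

Call $p$ the *parent* of $n$. The old elements are named by terms outside $\bar y$, so $t'\sim_{\bar y}t_p$ gives:

> **(†)** $M_n$ and $M_p$ satisfy the same sentences of rank at most $2k$ whose parameters are old elements of $D_n$.

Each chart raises countably many requests, so we can arrange to serve them all. Let $A$ be the union of the substructures induced by the $M_n$ on their bags. The constants have the same values in all charts, and $h:A\to B$ is a homomorphism. It remains to prove that $A\models\Phi$.

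Say that chart $n$ *asserts* a sentence with parameters if those parameters lie in $D_n$ and the sentence is true in $M_n$.

**Lemma 1.** *Let $\Sigma$ be a finite set of sentences, each asserted by some chart. Suppose that $\Sigma$ has $q$ parameters in total, where $q\le 2k$, and that its members have rank at most $2k-q$. Then $\Sigma$ is satisfiable, with the parameters read as new constant symbols.*

*Proof.* We use induction on an $n$ such that every member of $\Sigma$ is asserted by one of the charts $0,\dots,n$. If $n=0$, then $M_0$ satisfies $\Sigma$.

Let $n>0$. Conjoin the members asserted by chart $n$, and existentially quantify those of their parameters that are new at stage $n$. Replace these members by the resulting sentence $\sigma$, obtaining a set $\Sigma'$. Each added quantifier removes one parameter, so the rank bound holds for $\Sigma'$.

The sentence $\sigma$ is true in $M_n$ and has only old parameters. By (†), the parent of $n$ asserts it. Hence $\Sigma'$ is satisfiable by induction. The quantified parameters occur in no other member of $\Sigma$, so interpreting them as witnesses for $\sigma$ gives a model of $\Sigma$. ∎

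**Lemma 2.** *Let $\chi$ arise from a subformula of $\Phi$ by substituting elements of $D_n$ for its free variables. Then $A\models\chi$ if and only if $M_n\models\chi$.*

*Proof.* We use induction on the subformula, for all $n$ at once. Equalities and Boolean connectives are immediate.

Let $\chi$ be a relational atom. If it holds in $M_n$, it holds in $A$. If it holds in $A$, some chart asserts it, so by Lemma 1 chart $n$ does not assert $\neg\chi$.

Now let $\chi=\exists\bar y\bigwedge_j\psi_j(\bar y)$ be of the form $(*)$.

Suppose $M_n\models\chi$. There are at most $k-|\bar y|$ parameters in $\chi$. Name them by terms, and rename $\bar y$ to variables of $\bar x$ not used as names. This gives a request of chart $n$. The chart that serves it asserts every $\psi_j(\bar e)$, for some tuple $\bar e$. By induction these sentences hold in $A$, so $A\models\chi$.

Conversely, suppose $A\models\bigwedge_j\psi_j(\bar e)$. Each $\psi_j$ is covered, so either $\psi_j(\bar e)$ has at most one parameter, or all its parameters occur in one fact of $A$. In both cases they lie in one bag. By induction, each $\psi_j(\bar e)$ is asserted by some chart. The set

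$$\{\psi_1(\bar e),\dots,\psi_m(\bar e),\neg\chi\}$$

is unsatisfiable, has at most $k$ parameters, and has ranks at most $k$. By Lemma 1, chart $n$ does not assert $\neg\chi$. Hence $M_n\models\chi$. ∎

Taking $\chi=\Phi$ gives $A\models\Phi$. Thus $\Psi$ captures $\mathrm{Hom}(\Phi)$.

### The fixed point

The predicates $X_t$ occur only positively in the formulas $\theta_t$. On any structure $B$, these formulas therefore define a monotone operator $F$ on families $X=(X_t)_t$ of $k$-ary relations. The sentence $\Psi$ says that $X\subseteq F(X)$ and that some $X_t$ is nonempty. By the Knaster–Tarski theorem, the largest $X$ with $X\subseteq F(X)$ is the greatest fixed point of $F$. Therefore

$$B\in\mathrm{Hom}(\Phi)\iff\text{the greatest fixed point of }F\text{ has a nonempty component.}$$

This condition is expressible in least fixed-point logic. Indeed, a greatest fixed point is the complement of the least fixed point of the dual operator, and simultaneous fixed points can be written as nested ones (Bekić's principle [9]). Both facts hold on arbitrary structures.

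On a finite $B$, iterating $F$ from the full relations reaches the greatest fixed point in $O(|B|^k)$ rounds. So membership is in P.

### Hardness

Consider the following sentence, which belongs to both GF and GNF:

$$\exists x\,(Sx\wedge Ux)\;\wedge\;\neg\exists x\,\bigl(Ux\wedge\neg\exists yz\,(Rxyz\wedge Uy\wedge Uz)\bigr).$$

We reduce from the P-complete problem of evaluating a monotone circuit of fan-in two [10]. Let the elements of $B$ be the gates. Put all gates in $U$, and only the output in $S$. Let $R$ consist of

- $(g,g,g)$ for each true input $g$;
- $(g,g_1,g_2)$ for each gate $g=g_1\wedge g_2$;
- $(g,g_1,g_1)$ and $(g,g_2,g_2)$ for each gate $g=g_1\vee g_2$.

If the output is true, shrinking $U$ to the true gates gives a model that maps into $B$ by the identity. Conversely, let $h$ map a model $A$ into $B$. Induction on depth shows that every gate in $h(U^A)$ is true, and the output is one of them. This completes the proof of (a). ∎

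## 3. The triguarded fragment and the Gödel class

We first record a simple observation.

> **(R)** If the models of $\Phi$ are exactly the $\tau$-reducts of the models of $\Phi'$, then any sentence capturing $\mathrm{Hom}(\Phi')$ also captures $\mathrm{Hom}(\Phi)$.

Indeed, homomorphisms restrict to reducts. Conversely, extra relations and constants on the source can be pushed forward along a homomorphism.

In a sentence of the Gödel class, replace the leading existential variables by new constants and guard the last existential block by a new predicate. The result is in TGF, and (R) applies. So we may assume that $\Phi$ is in TGF. Its quantified subformulas have the form $\exists\bar y\,\psi$, where $\psi$ is covered or has at most two free variables.

Follow Section 2, using only equality-free formulas. Every type is now realised by a chart in which distinct terms have distinct values: pull the relations of $M$ back to $M\times\mathbb N$, and give each term its own copy of its value. We use only such charts in the construction. The maps given by tuples are then well defined, and the renaming in step 2 is possible, without any reference to equality.

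Let $P_{t,i}(z)$ be the guarded formula saying that $z$ is the $i$-th entry of a tuple in $X_t$. Write $(t,i)\approx(t',j)$ if $\varphi(x_i)\in t\Leftrightarrow\varphi(x_j)\in t'$ for all $\varphi$ with at most one free variable. For all types $s,t$ and indices $i,j$, add to $\Psi$ the TGF sentence

$$\forall x_1x_2\,\Bigl(P_{s,i}(x_1)\wedge P_{t,j}(x_2)\;\to\bigvee_{\substack{(u,1)\approx(s,i)\\(u,2)\approx(t,j)}}\exists x_3\dots x_k\,X_u(\bar x)\Bigr).$$

The expansion obtained from a homomorphism $M\to B$ satisfies these sentences, because any two elements of $M$ are the first two entries of some tuple.

For the converse, we also serve requests of a second kind: two elements $a,a'$ that do not yet share a bag. Neither is the value of a constant, since those values lie in every bag. So $a$ is the $i$-th entry of some $\bar a_p$, and $a'$ is the $j$-th entry of some $\bar a_q$.

The new axiom for $t_p,t_q,i,j$ supplies a type $u$ and a tuple $\bar b\in X_u$ beginning with $h(a),h(a')$. Add a chart of type $u$ in which the constants have their usual values and the tuple consists of $a,a'$ followed by new elements. Extend $h$ by the map given by $\bar b$. In the resulting structure $A$, any two elements share a bag.

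In place of Lemma 1 we use the following.

> **Agreement.** Any two charts satisfy the same equality-free sentences of rank at most $2k$ whose parameters lie in both bags.

We prove this for charts $\ell<n$ by induction on $n$. If $n$ serves an existential request, then $D_\ell\cap D_n$ consists of old elements, on which $n$ agrees with its parent by (†). If $n$ joins $a$ and $a'$, then $D_\ell\cap D_n$ consists of the values of constants and at most one of $a,a'$. On these elements $n$ agrees with $p$ or with $q$, by the choice of $u$. In either case, that earlier chart agrees with $\ell$ by induction.

The proof of Lemma 2 used Lemma 1 twice. For atoms, Agreement does the same job. For $\chi=\exists\bar y\,\psi(\bar y)$, suppose that $A\models\psi(\bar e)$. The parameters of $\psi(\bar e)$ lie in one bag $D_\ell$, because $\psi$ is covered or has at most two free variables. By induction $M_\ell\models\psi(\bar e)$. Hence $M_\ell\models\chi$, and Agreement gives $M_n\models\chi$.

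So Lemma 2 still holds, and $A\models\Phi$. This proves (b). ∎

## 4. Two variables with equality

This case needs a separate argument. The sentence printed in the appendix of [1] requires every pair of type-marked elements of $B$, including a pair $(b,b)$, to carry the type of two *distinct* elements. Suppose $\Phi$ describes loopless cliques with an element not named by a constant. That requirement then forces a loop in $B$, and so excludes the models of $\Phi$ themselves. The remedy is to define kings relative to the homomorphism.

Scott's normal form (see [7]) says that the models of an $\mathrm{FO}^2$ sentence are exactly the reducts of the models of a sentence

$$\forall x\forall y\,\varphi\;\wedge\;\bigwedge_{i=1}^m\forall x\exists y\,\psi_i,$$

where $m\ge1$ and $\varphi,\psi_i$ are quantifier-free. By (R), we may assume that $\Phi$ has this form.

**Lemma 3.** *There is a number $N$, depending only on $\Phi$ and its signature, such that every $B\in\mathrm{Hom}(\Phi)$ receives an at most $N$-to-one homomorphism from a model of $\Phi$.*

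*Proof.* Let $h:M\to B$ with $M\models\Phi$. Choose functions $f_i$ with $M\models\psi_i(d,f_i(d))$ for all $d$. Put two elements of $M$ in the same *class* if they have the same atomic type and the same image under $h$. Atomic types here include constants and equality. A *king* is an element that is alone in its class. In particular, the values of constants are kings.

In each non-singleton class $P$, fix an element $r_P$. The domain of our new model $A$ consists of the kings and, for each such $P$, the *copies*

$$(P,i,j,\ell),\qquad 1\le i\le m,\quad 0\le j\le m,\quad \ell\in\mathbb Z_3 .$$

Each $a\in A$ has an *original* $a^\circ\in M$. A king is its own original. The original of $(P,i,j,\ell)$ is $f_i(f_j(r_P))$ if $j\ge1$ and this element lies in $P$. Otherwise it is $r_P$.

We match each pair $(a,a')$ of distinct elements of $A$ with a pair of distinct elements from the classes of $a^\circ$ and $a'^\circ$. Reversed pairs receive reversed matches.

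First, for each $a$ and $i$ such that $d=f_i(a^\circ)$ differs from $a^\circ$, let $a$ pick a witness $w\ne a$ as follows, and match $(a,w)$ with $(a^\circ,d)$.

1. If $d$ is a king, take $w=d$.
2. If $d$ lies in a non-singleton class $P$ and $a$ is a copy with last coordinate $\ell$, take $w=(P,i,0,\ell+1)$.
3. If $d$ lies in a non-singleton class $P$ and $a$ is a king, take $w=(P,i,j,0)$. Here $j\ge1$ satisfies $a=f_j(r_P)$ if such an index exists, and $j=0$ otherwise.

These prescriptions do not conflict. If $a$ picks the same $w$ for two indices, then $w$ is a king and both matches are $(a^\circ,w)$.

Suppose instead that $a$ and $w$ pick each other. They are not both copies, because of the coordinate in $\mathbb Z_3$. If both are kings, both prescriptions match the pair with itself. Otherwise, say that $a$ is a king and $w=(P,i,j,0)$. Since $w$ picks $a$, we have $a=f_{i'}(w^\circ)$ for some $i'$. If $j=0$, then $w^\circ=r_P$, which contradicts the choice of $j$. So $a=f_j(r_P)$ and $w^\circ=f_i(a)$. Both prescriptions therefore match $(a,w)$ with $(a,w^\circ)$.

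Match the remaining pairs arbitrarily. This is possible because only non-singleton classes were copied.

Interpret the constants as in $M$. Give each element the atomic type of its original and each pair the atomic type of its match, and make all other facts false. This is consistent. A fact involving two elements not named by constants is determined by a single pair, and a fact involving at most one such element depends only on classes.

Every pair in $A$, including each pair $(a,a)$, has an atomic type realised in $M$. So $\forall x\forall y\,\varphi$ holds. Each $a$ has a witness for $\psi_i$, namely the $w$ it picked, or $a$ itself if $f_i(a^\circ)=a^\circ$. Thus $A\models\Phi$.

The map $a\mapsto h(a^\circ)$ is a homomorphism, because $h$ is constant on classes. Its fibres have size at most $3m(m+1)$ times the number of atomic types of single elements. ∎

It remains to describe such a model inside $B\times[N]$, using a coding similar to those in [1, Sections III–IV]. Take new unary predicates $U_n$ for $n\in[N]$. For each $r$-ary relation symbol $R$, take new $r$-ary predicates $R_{\bar n}$ for $\bar n\in[N]^r$.

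Let $\nu$ map the variables $x,y$ and the constants to $[N]$. Define a translation that commutes with Boolean connectives by

$$\begin{aligned}
R(\bar u)^\nu&=R(\bar u)\wedge R_{\nu(\bar u)}(\bar u),\\
(u=v)^\nu&=(u=v)\ \text{ if }\nu(u)=\nu(v),\ \text{ and false otherwise},\\
(\exists z\,\chi)^\nu&=\bigvee_{n}\exists z\,\bigl(U_n(z)\wedge\chi^{\nu[z\mapsto n]}\bigr).
\end{aligned}$$

With $u$ ranging over $x$, $y$ and the constants, put

$$\Psi=\bigvee_\nu\exists x\exists y\,\Bigl(\bigwedge_u U_{\nu(u)}(u)\wedge\Phi^\nu\Bigr).$$

An expansion of $B$, together with $\nu$, codes the following structure. Its domain is $\{(b,n):b\in U_n\}$. A constant $c$ denotes $(c^B,\nu(c))$. The relation $R$ holds of $((b_1,n_1),\dots,(b_r,n_r))$ exactly when $\bar b\in R^B\cap R_{\bar n}$.

The conjuncts $U_{\nu(u)}(u)$ ensure that this domain is nonempty and contains the constants. By induction on formulas, $\Phi^\nu$ says that the coded structure satisfies $\Phi$. Its projection to $B$ is a homomorphism. Conversely, numbering the fibres codes any structure with an at most $N$-to-one homomorphism to $B$. By Lemma 3, the $\mathrm{FO}^2$ sentence $\Psi$ captures $\mathrm{Hom}(\Phi)$. This proves (c). ∎

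## 5. Two remarks

**Finite sources.** As observed in [1], when $B$ is finite the source model in (a) can be taken finite. Add a unary predicate for each element of $B$, and say in GNF that these predicates describe a homomorphism to $B$. Then use the finite model property of GNF [2].

**Computing $\Psi$.** The theorem, here as in [1], asserts only that $\Psi$ exists, and we used all first-order formulas for brevity. To make $\Psi$ computable in (a), add a $k$-ary symbol $G$ and admit only charts in which $G$ holds of all tuples from the bag. Use only GNF formulas and their instances, and omit $G$-atoms from $\theta_t$.

The proof is unaffected. In the first direction, take $G$ to be the full relation. Lemma 1 uses only $\wedge$ and $\exists$. In Lemma 2, the covered and the quantified subformulas are equivalent to GNF formulas of the same rank, and $G$ guards the negation $\neg\chi$.

Whether a candidate type is realised is now a GNF satisfiability question, with $\bar x$ read as constants, and this is decidable [2]. For (b), use only TGF formulas and the decidability of TGF [5]. The sentence in (c) is already explicit.
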